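\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}{\mathcal}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Recovering derived equivalences from singular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective resolution of a rational singularity $(Z,z)$ and let $\ca Y$ be a smooth Deligne--Mumford stack projective over $Z$. Fix one function $f$ in the square of the maximal ideal of $z$. We show that the dg singular categories of $f$ on $X$ and on $\ca Y$, with supports over $z$, are equivalent over $Z$ if and only if $X$ and $\ca Y$ are derived equivalent over the completion of $Z$ at $z$. The condition on $f$ cannot be dropped. Hence, for every finite subgroup of $SL_n(\C)$, the McKay correspondence for a single such Landau--Ginzburg potential is equivalent to the derived McKay correspondence. For toric resolutions, an equivalence of singular categories exists exactly when they are $K$-equivalent.
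\end{abstract}
\maketitle

\section{Introduction}

A Landau--Ginzburg model is a smooth space $X$ with a regular function $f$. Orlov \cite{Or} described its branes by the singular category $D_{sg}(X_0)=D^b(X_0)/\mathfrak{Perf}(X_0)$ of the fiber $X_0=f^{-1}(0)$. Baranovsky and Pecharich \cite[Thm.~1.1]{BP} proved that a Fourier--Mukai equivalence of two smooth stacks restricts to the derived and singular categories of the fibers, provided that its kernel comes from their fiber product over $\mathbb A^1$ and has support proper over both. For instance, let $X$ be a crepant resolution of $V/\Gamma$, where $\Gamma\subset SL(V)$ is finite. A derived McKay equivalence between $X$ and $[V/\Gamma]$ with such a kernel gives a McKay correspondence for Landau--Ginzburg models.

The derived McKay correspondence is a theorem in dimension at most three, for symplectic groups and for abelian groups \cite{BKR,BK,Ka2}, but it is a conjecture in general. A singular category is much smaller than the derived category of the total space. One may therefore hope that the Landau--Ginzburg statement is weaker, and that it holds in cases where the derived one is out of reach or false. In this paper we prove a converse to the theorem of \cite{BP}, which shows that this is not so for potentials in the square of the maximal ideal.

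\bigskip\noindent
\textit{Convention.} We work over $\C$. Throughout, $Z=\Spec R$ is a normal affine variety and $z\in Z$ is a closed point with ideal $\m$. We fix a surjection $S=\C[y_1,\dots,y_s]\to R$ taking $\n=(y_1,\dots,y_s)$ onto $\m$. A \textit{stack over $Z$} is a smooth quasi-projective Deligne--Mumford stack, in the sense of \cite{Kr}, whose coarse space is projective over $Z$. A hat denotes base change to the completion $\wh R$ at $\m$, or to $\wh S$.

For $f\in R$, let $\MF(\ca Y,f)$ be the $\Z/2$-graded dg category of matrix factorizations of $f$ by vector bundles on $\ca Y$. Its morphisms are \v Cech complexes for a finite affine cover of the coarse space, so it is $R$-linear. For $f\neq0$ its split closure is an enhancement of the split closure of $D_{sg}(\ca Y_0)$, cf.\ \cite{LP,PV}. Let $\MF_z(\ca Y,f)$ be the full subcategory of the split closure formed by the objects whose identity is killed by a power of $\m$. This is the whole split closure if the singular locus of $\ca Y_0$ lies over $z$. Two such categories are \textit{equivalent over $Z$} if they are Morita equivalent as $\Z/2$-graded dg categories over $S$. An $R$-linear Morita equivalence of the categories $\MF$ restricts to such an equivalence of the categories $\MF_z$.

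\bigskip\noindent
Our main result is proved in Section 2.

\begin{theorem}\label{main}
Suppose that $Z$ has rational singularities. Let $X\to Z$ be a projective resolution of singularities and let $\ca Y$ be a stack over $Z$. The following are equivalent:
\begin{enumerate}
\item $\MF_z(X,f)$ and $\MF_z(\ca Y,f)$ are equivalent over $Z$ for one $f\in\m^2$;
\item $\MF_z(X,f)$ and $\MF_z(\ca Y,f)$ are equivalent over $Z$ for every $f\in\m^2$;
\item there is an $\wh R$-linear exact equivalence $D^b(\wh X)\simeq D^b(\wh{\ca Y})$.
\end{enumerate}
\end{theorem}

No Fourier--Mukai kernel is assumed in (1), and the categories there have no $\Z$-grading. Both are produced by the proof. We assume nothing about the dimension or the canonical classes, and the singularities of $Z$ and $f$ need not be isolated. Example \ref{sharp} shows that $\m^2$ cannot be replaced by $\m$.

For two projective crepant resolutions, Theorem \ref{main} says that the complete local form of the conjecture of Bondal and Orlov \cite{BO} is equivalent to its Landau--Ginzburg form. In the McKay setting we remove the completion, and we remove the linearity requirement on the derived equivalence (Theorem \ref{mckay}). In Section 3 we show that (1) forces $K$-equivalence of resolutions, and obtain a necessary and sufficient condition in the toric case. We do not prove either conjecture, nor a new case of one: what we prove is that the singular and the derived statements stand or fall together.

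The passage from derived to singular categories is due to Mehrotra, Quintero V\'elez, Baranovsky--Pecharich and, for gauged models, Hirano \cite{Me,QV,BP,Hi}. In the opposite direction, the closest result known to us is that of Hua and Keller \cite{HK}, who recover an isolated hypersurface singularity of given dimension from its dg singular category.

The proof has three steps, each of which adapts a known idea. We first cancel the potential by tensoring with a Koszul factorization. This is a relative use of Dyckerhoff's generator \cite{Dy} and of the view of a potential as a $2$-periodic Brauer class, cf.\ \cite{Pr}. We then lift rigid $2$-periodic objects to $\Z$-graded ones, in the spirit of the theorem that rigid modules are gradable \cite{KMV}. Finally we rebuild an equivalence from the images of an ample sequence, following the method of Lunts and Orlov \cite{LO}.

\section{Proof}

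We write $\langle E\rangle$ for the thick subcategory generated by $E$. For a $\Z$-graded complex, dg algebra or dg module $M$, we write $M^\flat$ for the same object graded modulo $2$. If $M$ is a perfect dg module, then
\begin{equation}\label{fold}
\Hom(M^\flat,M'^\flat)=\bigoplus_{n\in\Z}\Hom(M,M'[2n]).
\end{equation}
The Koszul complex of $y_1,\dots,y_s$ over $S$ is denoted by $K$. We will use that over a ring of finite global dimension every complex of projective modules, bounded or not, is K-projective and K-flat.

\subsection{Generalities on stacks and periodic modules}

Let $\ca Y$ be a stack over $Z$. An embedding of its coarse space gives a morphism $q:\ca Y\to\mathbb P^r_Z$. Choose a generating vector bundle $\ca G$ relative to the coarse space \cite{Kr}, and put
\[
T=\bigoplus_{j=0}^r\ca G\otimes q^*\ca O(-j).
\]
Let $B$ be the \v Cech dg algebra of $\ca End(T)$. Below $R'$ is either $R$ or $\wh R$, and a prime on a stack or an algebra denotes base change to $R'$. The stack $\ca Y'$ is regular, since $R$ is excellent.

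\begin{lemma}\label{coh}
The functor $R\Hom(T,\cdot)$ is an equivalence $D_{qc}(\ca Y')\simeq D(B')$. It identifies $D^b(\ca Y')=\langle T\rangle$ with the modules whose total cohomology is finitely generated over $R'$.
\end{lemma}

\begin{proof}
The functor $q_*(\ca G^\vee\otimes\cdot)$ is exact on quasi-coherent sheaves, and it detects vanishing and coherence. By Beilinson's resolution, a complex $M$ on $\mathbb P^r_{R'}$ is built in finitely many steps from the complexes $R\Gamma(M(j))$, $0\le j\le r$, tensored with vector bundles. So $M$ vanishes if these complexes do, and it is bounded and coherent if they are. This shows that $T$ is a compact generator and describes $D^b(\ca Y')$. By regularity $D^b(\ca Y')$ consists of the compact objects, so it equals $\langle T\rangle$.
\end{proof}

\begin{lemma}\label{zero}
Every object of $\MF(\ca Y,0)$ lies in $\langle T\rangle$.
\end{lemma}

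\begin{proof}
A $\Z/2$-graded complex $M$ of quasi-coherent sheaves defines a module over $\MF(\ca Y,0)$, which takes $E$ to the \v Cech complex of $E^\vee\otimes M$. This construction is exact in $M$. If $M$ is acyclic, so is $E^\vee\otimes M$ because $\ca Y$ is smooth, and hence so is its \v Cech complex. Now an object of $\MF(\ca Y,0)$ is an extension of two complexes with zero differential, namely its cycles and the quotient by them. These are sums of shifted coherent sheaves, so they lie in $\langle T\rangle$ by Lemma \ref{coh}.
\end{proof}

Let $D_f(\wh B^\flat)$ be the derived category of $\Z/2$-graded dg $\wh B$-modules whose cohomology is finitely generated over $\wh S$.

\begin{lemma}\label{grade}
Let $P\in D_f(\wh B^\flat)$ satisfy $\Hom(P,P[1])=0$.
\begin{enumerate}
\item There is an object $P'\in D^b(\wh{\ca Y})$ with $P'^\flat\simeq P$.
\item Suppose that the $y_i$ have positive integer weights, and that $B$ is quasi-isomorphic to a dg $S$-algebra with a compatible weight grading. Then $P'$ can be chosen to be the completion of a weight-graded dg module with finitely generated cohomology over $S$.
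\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=0$ in case (1) and $\tau=\sqrt{-1}$ in case (2). Replace $B$ by a semi-free dg $S$-algebra, weight-graded in case (2). Let $C=\bigoplus_{m\ge0}B[1]^{\otimes m}$ be its non-unital bar construction over $S$, and fix a basis of $C$ which is homogeneous for degree, tensor length and, in case (2), weight.

As $\wh S$ is regular, $P$ is quasi-isomorphic over $\wh S$ to a complex whose underlying module is $M=\wh S\otimes M_0$, with $M_0$ a finite dimensional $\Z/2$-graded vector space. Homotopy transfer makes $M$ an $A_\infty$-module. This structure is an odd element $\mu$ of the convolution algebra
\[
\mathfrak a=\Hom_S(C,\End_{\wh S}M)
\]
such that $\partial\mu+\mu^2=0$, where $\partial$ is induced by the bar differential. The complex $(\mathfrak a,\partial+[\mu,\cdot\,])$ computes $\Hom^*(P,P)$.

The space $\mathfrak a$ is a product of copies of $\End M_0$, indexed by the pairs $(c,y^\alpha)$ of a basis element of $C$ and a monomial. Let $\varepsilon$ act on such a factor by the scalar
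\[
-\deg c+\tau(\wt y^\alpha-\wt c).
\]
Then $\varepsilon$ is a derivation of $\mathfrak a$ and $[\varepsilon,\partial]=\partial$. Applying $\varepsilon$ to the equation $\partial\mu+\mu^2=0$ gives
\[
\partial(\varepsilon\mu-\mu)+[\mu,\varepsilon\mu-\mu]=-2(\partial\mu+\mu^2)=0 .
\]
By hypothesis every odd cocycle is a coboundary, so $\varepsilon\mu-\mu=\partial a+[\mu,a]$ for an even element $a\in\mathfrak a$. With $Q=\partial+\mu$ this reads
\begin{equation}\label{euler}
[\varepsilon+a,Q]=Q .
\end{equation}

We bring $\varepsilon+a$ to a normal form. Let $I_j\subset\mathfrak a$ be the product of the factors for which the tensor length of $c$ plus $|\alpha|$ is at least $j$. This is a complete multiplicative filtration with $\mathfrak a/I_1=\End M_0$. Let $h+n_0$ be the Jordan decomposition of $a$ modulo $I_1$, with $h$ semisimple, and regard $h$ and $n_0$ as constant elements of $\mathfrak a$. Then $\mathfrak a$ is the product of the eigenspaces of $\sigma=\varepsilon+\ad h$, compatibly with the filtration.

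For even $b\in I_j$, $j\geq 1$, conjugating $\varepsilon+a$ by $1+b$ changes $a$ by $-(\sigma+\ad n_0)b$ modulo $I_{j+1}$. The operator $\sigma+\ad n_0$ is invertible on the product of the eigenspaces of $\sigma$ with nonzero eigenvalue. So after conjugating by a convergent product of elements $1+b$ we have
\[
a=h+n,\qquad \sigma(n)=0,\qquad n\equiv n_0 \bmod I_1 .
\]
We conjugate $Q$ by the same element. This preserves \eqref{euler} and replaces $M$ by an isomorphic $A_\infty$-module.

Decompose $Q$ into its $\sigma$-components $Q_\lambda$. The term $\partial$ has eigenvalue $1$, so $Q_\lambda\in\mathfrak a$ for $\lambda\ne1$. Equation \eqref{euler} gives $(\lambda-1+\ad n)Q_\lambda=0$. Since $\ad n$ is topologically nilpotent on $\mathfrak a$, we get $Q_\lambda=0$ for $\lambda\ne1$. That is, $\sigma\mu=\mu$.

The eigenvalues of $h$ and the parity grade $M_0$ by $\C\times\Z/2$, and we have shown that $\mu$ is homogeneous. Hence $M$ is a direct sum of $A_\infty$-modules indexed by the cosets of the subgroup generated by $(1,\bar1)$ and $(\tau,\bar0)$. This subgroup is $\Z$ in case (1) and $\Z^2$ in case (2). Choosing an even base point in each coset makes $M$ a $\Z$-graded, resp.\ bigraded, $A_\infty$-module. In case (2) the matrix entries of each $\mu(c)$ are homogeneous for the weight. They are therefore polynomials, and $M$ is defined over $S$. It remains to replace $M$ by a quasi-isomorphic dg module and to apply Lemma \ref{coh}.
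\end{proof}

\subsection{Main argument}

Let $f\in\m^2$. Lift it to $F=\sum y_ib_i\in S$ with all $b_i\in\n$. Let $\kappa$ be the Koszul factorization of $F$. Its underlying module is $\bigwedge^\bullet S^{s}$, and its differential is the sum of contraction with $(y_i)$ and exterior multiplication by $(b_i)$. Put
\[
\ca E=\End_S(\kappa),\qquad N=\kappa\otimes_S\kappa^\vee .
\]
Then $N$ is a $\Z/2$-graded complex of finite free $S$-modules, and $\ca E\otimes_S\ca E^{op}=\End_S(N)$. Each $y_i$ is null-homotopic on $\kappa$, hence also on $N$. The next lemma is the only place where the assumption $f\in\m^2$ is used.

\begin{lemma}\label{gen}
We have $\MF_z(\ca Y,f)=\langle T\otimes\kappa\rangle$ and $\langle N\rangle=\langle K^\flat\rangle$. In particular, $\MF_z(\ca Y,f)$ is Morita equivalent over $S$ to $B^\flat\otimes_S\ca E$.
\end{lemma}

\begin{proof}
Suppose that every $y_i^m$ acts by zero on an object $E$. Then $E$ is a summand of its tensor product with the Koszul complex of $y_1^m,\dots,y_s^m$, so $E\in\langle E\otimes K\rangle$. Since $S$ is regular, $N$ lies in $\langle S^\flat\rangle$, and this gives $N\in\langle K^\flat\rangle$. On the other hand, the differential of $N$ vanishes modulo $\n$, because $b_i\in\n$. So $N\otimes K\simeq N/\n N$ is a nonzero sum of shifts of $S/\n\simeq K^\flat$. Thus $K^\flat\in\langle N\rangle$.

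Now let $E\in\MF(\ca Y,f)$. Then $E\otimes\kappa^\vee$ is an object of $\MF(\ca Y,0)$, so it lies in $\langle T\rangle$ by Lemma \ref{zero}. Tensoring with $\kappa$ gives $E\otimes N\in\langle T\otimes\kappa\rangle$, and therefore $E\otimes K\in\langle T\otimes\kappa\rangle$. The same then holds for all $E$ in the split closure. If $E\in\MF_z(\ca Y,f)$, then $E\in\langle E\otimes K\rangle\subset\langle T\otimes\kappa\rangle$. Conversely $T\otimes\kappa$ is killed by $\m$. Its dg algebra of endomorphisms is $B^\flat\otimes_S\ca E$.
\end{proof}

Let $A$ be the dg algebra attached to $X$ in the same way as $B$ is attached to $\ca Y$. The following statement holds for any two stacks over $Z$.

\begin{proposition}\label{cancel}
If $\MF_z(X,f)$ and $\MF_z(\ca Y,f)$ are equivalent over $Z$, there is an $\wh R$-linear exact equivalence $\Theta:D_f(\wh A^\flat)\to D_f(\wh B^\flat)$.
\end{proposition}

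\begin{proof}
By Lemma \ref{gen} the algebras $A^\flat\otimes_S\ca E$ and $B^\flat\otimes_S\ca E$ are Morita equivalent over $S$. The algebra $\ca E^{op}\otimes_S\wh S$ is K-flat over $S$. Tensoring with it, we obtain an $S$-linear equivalence
\begin{equation}\label{tors}
D\big(\wh A^\flat\otimes_S\End_S N\big)\simeq D\big(\wh B^\flat\otimes_S\End_S N\big).
\end{equation}
The right hand side is the localizing subcategory of $D(\wh B^\flat)$ generated by the compact object $\wh B^\flat\otimes N$. Since $\langle N\rangle=\langle K^\flat\rangle$, this is the category of modules with $\n$-power torsion cohomology. Derived completion is an equivalence from it onto the category of derived $\n$-complete modules, with inverse given by local cohomology \cite{DG}. The same applies to $A$.

We claim that a derived complete module $M$ has finitely generated cohomology if and only if $H(M\otimes K)$ is finite dimensional. Necessity is clear. For sufficiency, recall that the cohomology modules of a derived complete complex are derived complete. By Nakayama's lemma for such modules, one of them is finitely generated as soon as its quotient by some $y_i$ is. The module $H(M)/y_1H(M)$ embeds in the cohomology of the cone of $y_1:M\to M$, and this cone is again derived complete. The claim follows by induction on the number of variables in the Koszul complex.

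Modules with finitely generated cohomology are derived complete. So $D_f(\wh B^\flat)$ corresponds to those torsion modules $M$ for which $\Hom^*(E,M)$ is finite dimensional for every compact torsion module $E$. This condition is preserved by \eqref{tors}, and we obtain an $S$-linear equivalence $\Theta$. It is $\wh S$-linear, because an $S$-linear map between derived complete $\wh S$-modules, such as the morphism groups in question, is $\wh S$-linear. Finally $\wh S$ acts through $\wh R$.
\end{proof}

From now on $X$ is a projective resolution and $Z$ has rational singularities. Then $R\Gamma(X,\ca O)=R$. So we can fix an ample line bundle $L$ on $X$ such that $H^{>0}(X,L^k)=0$ for all $k\ge0$, and such that $\bigoplus_{k\geq0}H^0(X,L^k)$ is generated over $R$ in degree one. For any $i_0$, the bundles $L^i$ with $i\le i_0$ generate $D^b(X')$ as a thick subcategory.

\begin{proposition}\label{ample}
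Let $P_i\in D^b(\ca Y')$, $i\in\Z$, be objects with the following properties.
\begin{enumerate}
\item[(a)] For $i\le j$ we have $\Hom(P_i,P_j[n])=0$ if $n\ne0$, and there are $R'$-linear isomorphisms $\Hom(P_i,P_j)\simeq H^0(X',L^{j-i})$ compatible with composition.
\item[(b)] If $M\in D^b(\ca Y')$ and $\Hom^*(P_i,M)=0$ for all $i\ll0$, then $M=0$.
\end{enumerate}
Then there is an equivalence $D^b(X')\simeq D^b(\ca Y')$ which takes $L^i$ to $P_i$ and is induced by an $R'$-linear Morita equivalence of $A'$ and $B'$.
\end{proposition}

\begin{proof}
Represent the $P_i$ by cofibrant $B'$-modules. Let $\ca P$ be the dg category with objects $i\in\Z$ whose morphism complex from $i$ to $j$ is $\Hom^\bullet(P_i,P_j)$ for $i\le j$ and zero otherwise. By (a), the $R'$-linear dg functors
\[
H^0\ca P\longleftarrow\tau_{\le0}\ca P\longrightarrow\ca P
\]
are quasi-equivalences. Modules over $H^0\ca P$ are graded modules over the ring $\Sigma=\bigoplus_{k\ge0}H^0(X',L^k)$. Hence tensor product over $\ca P$ gives a functor
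\[
\Psi:D(\mathrm{Gr}\,\Sigma)\to D_{qc}(\ca Y'),\qquad \Psi(\Sigma(i))=P_i ,
\]
which preserves direct sums. If $M$ is a bounded complex of finite free graded $\Sigma$-modules, then (a) and induction on the number of terms show that
\begin{equation}\label{low}
\Psi:\Hom^*(\Sigma(i),M)\xrightarrow{\ \sim\ }\Hom^*(P_i,\Psi M)\qquad\text{for } i\ll0 .
\end{equation}

Sheafification identifies $D_{qc}(X')$ with the quotient of $D(\mathrm{Gr}\,\Sigma)$ by the localizing subcategory generated by the twists of the Koszul complex on a set of generators of $\Sigma_1$. If $M$ is such a twist, the left hand side of \eqref{low} vanishes for $i\ll0$, so $\Psi M=0$ by (b). Thus $\Psi$ descends to a functor $\overline\Psi:D_{qc}(X')\to D_{qc}(\ca Y')$ with $\overline\Psi(L^i)=P_i$. It is the composition of $\Psi$ with the functor of derived graded sections, so it is $R'$-linear at the dg level.

Fix $E\in D^b(X')$. By (a), the map $\Hom^*(L^i,E)\to\Hom^*(P_i,\overline\Psi E)$ is bijective for $i\ll0$. These $L^i$ generate $D^b(X')$, so $\overline\Psi$ is fully faithful on $D^b(X')$.

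Let $\overline\Psi{}^!$ be the right adjoint of $\overline\Psi$ and let $M\in D^b(\ca Y')$. The modules $\Hom^*(L^i,\overline\Psi{}^!M)=\Hom^*(P_i,M)$ are finitely generated over $R'$, so $\overline\Psi{}^!M\in D^b(X')$ by Lemma \ref{coh}. The cone of $\overline\Psi\,\overline\Psi{}^!M\to M$ therefore lies in $D^b(\ca Y')$ and is right orthogonal to all $P_i$. It vanishes by (b), so $\overline\Psi$ is essentially surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). Assume (1), and let $\Theta$ be the equivalence of Proposition \ref{cancel}. We have $\Hom^*(L^i,L^i)=\wh R$ on $\wh X$. By \eqref{fold} the object $\Theta((L^i)^\flat)$ has no odd endomorphisms. Lemma \ref{grade} gives $P_i\in D^b(\wh{\ca Y})$ with $P_i^\flat\simeq\Theta((L^i)^\flat)$. For $i\le j$ we obtain $\wh R$-linear isomorphisms
\[
\bigoplus_{n\in\Z}\Hom(P_i,P_j[n])\simeq H^0(\wh X,L^{j-i})
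\]
which are compatible with composition.

The ring $\wh R$ is a normal domain, and the right hand side is a torsion-free module of rank one. So only one summand on the left is nonzero, say the one with $n=d_{ij}$. A product of nonzero sections is nonzero, so $d_{ij}+d_{jk}=d_{ik}$. After shifting each $P_i$ we may thus assume that all $d_{ij}$ vanish. This is condition (a) of Proposition \ref{ample}.

If $M\in D^b(\wh{\ca Y})$ is right orthogonal to $P_i$ for $i\ll0$, then $\Theta^{-1}(M^\flat)$ is right orthogonal to $(L^i)^\flat$ for $i\ll0$. It is then right orthogonal to the free module $\wh A^\flat$, so it vanishes, and $M=0$. This is condition (b), and (3) follows.

Assume (3). The images of the $L^i$ satisfy (a) and (b). By Proposition \ref{ample}, $\wh A$ and $\wh B$ are Morita equivalent over $S$. The same is then true of $\wh A^\flat\otimes_S\ca E$ and $\wh B^\flat\otimes_S\ca E$, for the algebra $\ca E$ attached to any $f\in\m^2$. The maps $A^\flat\otimes\ca E\to\wh A^\flat\otimes\ca E$ and $B^\flat\otimes\ca E\to\wh B^\flat\otimes\ca E$ are quasi-isomorphisms, because $\n$ kills the cohomology of their sources. Now (2) follows from Lemma \ref{gen}.
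\end{proof}

\subsection{Applications to McKay correspondence}

Let $\Gamma\subset SL(V)$ be a finite subgroup. Take $R=\C[V]^\Gamma$, let $z$ be the image of the origin, and choose the images of the $y_i$ to be homogeneous of positive degree. For $\ca Y=[V/\Gamma]$ we can use the skew group algebra $\Lambda=\C[V]\rtimes\Gamma$ in place of $B$.

\begin{theorem}\label{mckay}
Let $X\to Z=V/\Gamma$ be a projective crepant resolution and let $f\in\m^2$. The following are equivalent:
\begin{enumerate}
\item $\MF_z(X,f)$ and $\MF_z([V/\Gamma],f)$ are equivalent over $Z$;
\item there is a $\C$-linear exact equivalence $D^b(X)\simeq D^b([V/\Gamma])$.
\end{enumerate}
If they hold, then for every non-constant $g\in R$ the zero fibers of $g$ on $X$ and on $[V/\Gamma]$ have equivalent derived categories and equivalent singular categories.
\end{theorem}

\begin{proof}
The scaling action of $\C^*$ lifts to $X$. Indeed, $Z$ is $\mathbb Q$-factorial, so $X$ carries an ample exceptional divisor. Its section ring is defined by the valuations of the crepant divisors, which are finite in number and hence $\C^*$-invariant. We take $L$ to be equivariant.

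Assume (1). By Lemma \ref{grade}(2), the objects in the proof of Theorem \ref{main} can be chosen to be the completions $\wh P_i$ of $\C^*$-equivariant objects $P_i\in D^b([V/\Gamma])$. We verify conditions (a) and (b) of Proposition \ref{ample} over $R$.

The $R$-modules $\Hom(P_i,P_j[n])$ are graded and finitely generated. For $i\leq j$ and $n\ne0$ they vanish, since their completions do. We also have multiplicative isomorphisms
\[
\varphi_{ij}:H^0(X,L^{j-i})\otimes_R\wh R\to\Hom(P_i,P_j)\otimes_R\wh R .
\]
Write $w$ for the Euler operator on $\wh R$ and on each of these modules. Then $\varphi_{ij}^{-1}w\varphi_{ij}-w$ is an $\wh R$-linear endomorphism of a finitely generated torsion-free module of rank one. As $\wh R$ is normal, it is multiplication by some $c_{ij}\in\wh R$. The Leibniz rule gives $c_{ij}+c_{jk}=c_{ik}$.

The operator $w$ is bijective on $\m\wh R$, so $c_{ij}=c_{ij}(z)+w(h_{ij})$ for unique elements $h_{ij}\in\m\wh R$, and $h_{ij}+h_{jk}=h_{ik}$. The isomorphisms $e^{-h_{ij}}\varphi_{ij}$ are again multiplicative, and they commute with $w$ up to additive constants. So they take eigenvectors of $w$ to eigenvectors of $w$, as do their inverses. Hence they restrict to isomorphisms $H^0(X,L^{j-i})\simeq\Hom(P_i,P_j)$. This proves (a).

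Fix $i_0$. By the equivalence already constructed over $\wh R$, there is a finite sum $P$ of objects $P_i$ with $i\le i_0$ such that $\wh P$ is a compact generator of $D(\wh\Lambda)$. By faithful flatness $P_\m$ is a compact generator of $D(\Lambda_\m)$, so $\Lambda_\m\in\langle P_\m\rangle$. This persists over a Zariski neighbourhood of $z$. Since $P$ is equivariant, it holds over all $\C^*$-translates of that neighbourhood, and these cover $Z$. So any object right orthogonal to $P$ is zero. This proves (b), and (2) follows.

Assume (2). The image $E\in D^b(X)$ of $\Lambda$ is a tilting complex with $\End(E)\simeq\Lambda$ as $\C$-algebras. The algebra $\End(E)$ is finite over $R=H^0(X,\ca O)$ and is generically a matrix algebra over the fraction field of $R$. Its center is a domain, so it equals $R$ by normality. Hence the isomorphism $\End(E)\simeq\Lambda$ induces an automorphism of $R$.

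The group $\Gamma$ contains no reflections, so $V\to Z$ restricts to the universal cover of the smooth locus of $Z$. By normality every automorphism of $Z$ lifts to an automorphism of $V$ which normalizes $\Gamma$, and so it extends to $\Lambda$. We can therefore choose the isomorphism $\End(E)\simeq\Lambda$ to be $R$-linear. Truncation then gives an $R$-linear quasi-isomorphism $R\End(E)\simeq\Lambda$, and so an $R$-linear dg equivalence. Completing it and applying Theorem \ref{main}, we get (1).

This dg equivalence is linear over $\C[g]$. By \cite{BFN} its kernel is the direct image of a complex on $X\times_{\mathbb A^1}[V/\Gamma]$. The kernel is $E$ with its action of $\Lambda$, so it is bounded, coherent and supported on $X\times_Z[V/\Gamma]$. The last assertion now follows from \cite[Thm.~1.1]{BP}.
\end{proof}

In particular, the assumption in \cite[Thm.~2.10]{BP} that the McKay kernel comes from a fiber product is not needed for the existence of the equivalences of fibers, when the resolution is projective.

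\section{Applications to toric geometry}

\subsection{Singular equivalence and $K$-equivalence}

Suppose that $\ca Y\to Z$ is birational and is an isomorphism in codimension one on $Z$. Choose a smooth stack $\ca W$ with proper birational morphisms $p:\ca W\to X$ and $q:\ca W\to\ca Y$ over $Z$. Recall that $X$ and $\ca Y$ are \textit{$K$-equivalent} if $p^*K_X=q^*K_{\ca Y}$, where both divisors are defined by the same rational form.

\begin{corollary}\label{K}
If the conditions of Theorem \ref{main} hold, then $X$ and $\ca Y$ are $K$-equivalent over a neighbourhood of $z$.
\end{corollary}

\begin{proof}
We follow Kawamata's argument \cite{Ka1}. By Proposition \ref{ample} there is an equivalence which is $\wh R$-linear at the dg level. Let $\mathscr F$ be its kernel on the derived fiber product of $\wh X$ and $\wh{\ca Y}$ over $\wh S$. The equivalence commutes with the Serre functors relative to $\wh S$, so
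\[
\mathscr F\otimes\omega_X\simeq\mathscr F\otimes\omega_{\ca Y}.
\]
Over the generic point of $\Spec\wh R$ the equivalence is a shift. Hence one cohomology sheaf of $\mathscr F$ pulls back to a sheaf of generic rank one on $\wh{\ca W}$. Its double dual is a line bundle, and cancelling that bundle gives $p^*\omega_X\simeq q^*\omega_{\ca Y}$ on $\wh{\ca W}$. So the exceptional divisor $p^*K_X-q^*K_{\ca Y}$ is the divisor of a rational function there. This function has no zeros or poles in codimension one on $\Spec\wh R$. It is therefore a unit, and the divisor vanishes on $\wh{\ca W}$. Thus no component of the divisor meets the fiber over $z$.
\end{proof}

\begin{theorem}\label{toric}
Assume in addition that $Z$, $X$, $\ca Y$ and the morphisms between them are toric, and that $z$ is a torus fixed point. Let $f\in\m^2$. Then $\MF_z(X,f)$ and $\MF_z(\ca Y,f)$ are equivalent over $Z$ if and only if $X$ and $\ca Y$ are $K$-equivalent.
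\end{theorem}

\begin{proof}
Toric singularities are rational, and the only invariant neighbourhood of $z$ is $Z$. So necessity follows from Corollary \ref{K}. If $X$ and $\ca Y$ are $K$-equivalent, Kawamata's theorem \cite[Thm.~4.2]{Ka2}, in the form \cite[Thm.~3.1]{BP}, gives a derived equivalence whose kernel comes from $X\times_Z\ca Y$. Its base change to $\wh R$ satisfies condition (3) of Theorem \ref{main}.
\end{proof}

\subsection{The condition on the potential}

The potential which defines a Calabi--Yau hypersurface on its anticanonical cone lies in $\m$ but not in $\m^2$. For such potentials our results fail.

\begin{example}\label{sharp}
Let $Z=\C^3/\mu_3$, with $\mu_3$ acting by scalars, and let $X$ be the total space of $\ca O_{\mathbb P^2}(-3)$. Let $f\in\m\setminus\m^2$ be the equation of a smooth plane cubic. The critical locus of $f$ on $X$ is this cubic curve in the zero section, so $D_{sg}(X_0)\ne0$.

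Let $\ell\subset X$ be the fiber over a point of $\mathbb P^2$ which is not on the cubic, and let $Y$ be the blowup of $X$ along $\ell$. Near $\ell$, two local coordinates on $\mathbb P^2$ together with $f$ form a coordinate system on $X$. Hence $f$ has no critical points on the exceptional divisor of $Y$. The common open subset $U=X\setminus\ell$ therefore contains both critical loci. Restriction to an open set containing the singular locus does not change the singular category \cite[Prop.~1.14]{Or}. So the $R$-linear functors
\[
\MF(X,f)\longrightarrow\MF(U,f)\longleftarrow\MF(Y,f)
\]
are Morita equivalences. However, $X$ and $Y$ are not $K$-equivalent, and $\wh X$ and $\wh Y$ are not derived equivalent: their Grothendieck groups have ranks $3$ and $4$, by the McKay correspondence and the blowup formula. If the point of $\mathbb P^2$ is a coordinate point, the example is toric.
\end{example}

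\end{document}
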